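\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Noetherian filtrations and ranks of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Stafford and Zhang
that a bimodule with unequal left and right ranks obstructs noetherian
filtrations; a single noetherian induction replaces the theorem that graded
noetherian algebras have subexponential growth.
\end{abstract}
\maketitle


\section{Introduction}\label{intro}

Throughout, algebras are unital algebras over a field $k$, dimensions are
taken over $k$, and $\mathbb N=\{0,1,2,\dots\}$. A {\it finite
$\mathbb N$-filtration} $\Gamma$ of an algebra $R$ is a chain
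$\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ of finite dimensional subspaces
with union $R$, such that $1\in\Gamma_0$ and
$\Gamma_m\Gamma_n\subseteq\Gamma_{m+n}$. We put $\Gamma_{-1}=0$ and
$\gr R=\bigoplus_n\Gamma_n/\Gamma_{n-1}$, and call $\Gamma$ {\it left
noetherian} when the ring $\gr R$ is so. The {\it leading term} of
$z\in\Gamma_n\setminus\Gamma_{n-1}$ is its class in $\Gamma_n/\Gamma_{n-1}$.

A finitely generated noetherian algebra need not have such a filtration.
Stephenson and Zhang \cite{SZ} deduced this from their theorem that a left
noetherian $\mathbb N$-graded algebra with finite dimensional components has
subexponential growth. Greenfeld \cite{Gr} later showed that failure of finite
presentation is another obstruction. Neither test detects noetherian algebras
that satisfy a polynomial identity (PI), for which the question had been posed
by Lorenz \cite[p.~436]{Lo}. Stafford and Zhang settled that case by means of
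the following result \cite[Theorem~1.1]{StZ}, and our purpose here is to give
it a simpler proof (see Section~\ref{main}).

\begin{thm}[Stafford--Zhang]\label{thm1.1}
Let $R$ be an algebra with ideals $I\neq R$ and $J_1\subset J_2$. Assume that
$J_2/J_1$ is an $R/I$-bimodule, free of rank $s$ on the left and free of rank
$t$ on the right, where $s<t$. Then no finite $\mathbb N$-filtration of $R$ is
left noetherian.
\end{thm}

The basic example in \cite{StZ} is the finitely generated noetherian PI algebra
\[
R=\left\{\begin{pmatrix} f(x)&g(x)\\ 0&f(x^2)\end{pmatrix}:
f,g\in k[x]\right\},
\]
with $I=J_2=k[x]e_{12}$ and $J_1=0$. This bimodule has left basis $\{e_{12}\}$
and right basis $\{e_{12},xe_{12}\}$.

The only earlier proof known to us is the original one. It uses good and
Zariskian filtrations to show that the Hilbert function $h$ of $R/I$ satisfies
$t\,h(n)\leq s\,h(n+p)$ for some fixed $p$. Thus $h$ grows exponentially, and
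the contradiction is supplied by the growth theorem of \cite{SZ}. We keep the
inequality, which we read off from one chain of inclusions, but we neither
quote nor reprove the growth theorem. Instead we use the inequality to show
that a graded module which is as large as a free module of rank $s$, up to a
shift of degrees, has a proper factor with the same property. A noetherian
module cannot behave in this way. No rates of growth, limits or Rees rings
enter the argument, and it quotes no other result.

Stafford and Zhang also prove versions of Theorem~\ref{thm1.1} for Goldie ranks
and for Zariskian $\mathbb Z$-filtrations. Our method gives these as well, as
we show in Section~\ref{variants}. That section is not needed for
Theorem~\ref{thm1.1}.


\section{Proof of Theorem~\ref{thm1.1}}\label{main}

For an $\mathbb N$-graded vector space $N$, write
$N_{\leq n}=N_0\oplus\dots\oplus N_n$. Everything rests on the following
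lemma.

\begin{lem}\label{key}
Let $G\neq0$ be a left noetherian $\mathbb N$-graded algebra for which
$h(n)=\dim G_{\leq n}$ is always finite. If $s,t,p\in\mathbb N$ satisfy
\[
t\,h(n)\leq s\,h(n+p)\qquad\text{for all } n\in\mathbb N,
\]
then $t\leq s$.
\end{lem}

\begin{proof}
Suppose that $t>s$. As $h(n)>0$, we get $s>0$ and $h(n+p)>h(n)$, so $h$ is
unbounded. Call a graded factor $N$ of the free left module $G^s$ {\it large}
if there is some $d\in\mathbb N$ such that
\[
\dim N_{\leq n+d}\geq s\,h(n)\qquad\text{for all } n\in\mathbb N.
\]
Since $G^s$ is noetherian and is itself large, it has a graded submodule $L$
maximal subject to $N=G^s/L$ being large. Fix a constant $d$ for this $N$.

Because $h$ is unbounded, $N$ contains a homogeneous element $x\neq0$ of degree
at least $p+d$. Then $(Gx)_{\leq n+p+d}\subseteq G_{\leq n}\,x$, and therefore
\[
\dim\,(N/Gx)_{\leq n+p+d}\;\geq\; s\,h(n+p)-h(n)\;\geq\;(t-1)\,h(n)
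\;\geq\; s\,h(n)
\]
for all $n$. Thus $N/Gx$ is large, contrary to the maximality of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
Suppose that $\Gamma$ is a left noetherian finite $\mathbb N$-filtration of
$R$. Let $A_n$ be the image of $\Gamma_n$ in $A=R/I$, and let $M_n$ be the
image of $J_2\cap\Gamma_n$ in $M=J_2/J_1$. The algebra
$G=\bigoplus_n A_n/A_{n-1}$ is a nonzero factor ring of $\gr R$, so it is left
noetherian, and $h(n)=\dim G_{\leq n}=\dim A_n$.

The leading terms of elements of $J_2$ span a left ideal of $\gr R$, which is
generated by the leading terms of finitely many $z_1,\dots,z_r\in J_2$. Hence
any element of $J_2\cap\Gamma_n$ can be moved into $J_2\cap\Gamma_{n-1}$ by
subtracting an element of $\sum_l\Gamma_nz_l$. By induction on $n$, the images
$y_l\in M$ of the $z_l$ satisfy
\begin{equation}\label{gens}
M_n\subseteq \sum_{l=1}^r A_ny_l\qquad\text{for all } n.
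\end{equation}

Let $e_1,\dots,e_s$ be a left basis and $f_1,\dots,f_t$ a right basis of $M$.
Choose $c$ so that every $f_j$ lies in $M_c$ and every $y_l$ lies in
$\sum_iA_ce_i$. Then
\begin{equation}\label{chain}
\bigoplus_{j=1}^t f_jA_n\;\subseteq\; M_{n+c}\;\subseteq\;
\sum_{l=1}^rA_{n+c}\,y_l\;\subseteq\;\sum_{i=1}^sA_{n+2c}\,e_i .
\end{equation}
Taking dimensions gives $t\,h(n)\leq s\,h(n+2c)$ for all $n$. By
Lemma~\ref{key}, $t\leq s$, a contradiction.
\end{proof}

\begin{rem}
We used only that the $e_i$ generate $M$ on the left and that the $f_j$ are
independent on the right. In particular, infinite ranks are also covered:
\eqref{gens} forces $s$ to be finite, and one may then work with any $s+1$ of
the $f_j$.
\end{rem}

\begin{rem}
The inclusion \eqref{gens} is the standard leading term argument, and
\eqref{chain} is the comparison made in \cite[Proposition~2.2(2)]{StZ}, written
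in terms of bases. The statement of Lemma~\ref{key} is a consequence of the
growth theorem, and the idea of enlarging a submodule by an element of high
degree comes from the proof of that theorem in \cite{SZ}. There one must first
extract from exponential growth an infinite sequence of suitable degrees, and
then construct an ascending chain along it. The new point is the notion of a
large module. Because the shift $d$ is allowed to vary, largeness reproduces
itself after a single use of the inequality, and there is no sequence to
construct or sum to estimate. This is modelled on the classical fact that a
noetherian module is not isomorphic to a proper factor of itself.
\end{rem}


\section{Two variants}\label{variants}

In this section we deduce the other forms of the theorem from
Lemma~\ref{key}, beginning with \cite[Theorem~3.2]{StZ}. If $A$ is a prime
Goldie ring with simple artinian quotient ring $Q$, the {\it Goldie rank} of a
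left module $M$ is the length of $Q\otimes_AM$, and similarly on the right. The
proof in \cite{StZ} removes torsion by a separate lemma, which appeals to the
growth theorem a second time. Here torsion merely adds the same number to $s$
and to $t$. The estimate involved is of the kind used for rank functions on
amenable algebras; compare \cite[Section~3]{El}.

\begin{thm}\label{goldie}
Let $R$ be an algebra with ideals $I$ and $J_1\subset J_2$, where $A=R/I$ is
prime Goldie. Assume that $J_2/J_1$ is an $A$-bimodule of Goldie rank $s$ on
the left and $t$ on the right, where $s<t$. Then no finite
$\mathbb N$-filtration of $R$ is left noetherian.
\end{thm}

\begin{proof}
Suppose otherwise, and define $A_n$, $M$, $M_n$ and $h$ as in
Section~\ref{main}. Let $u$ be the length of $Q$, and replace $M$ and $M_n$ by
direct sums of $u$ copies of themselves. Then \eqref{gens} still holds for
suitable $y_1,\dots,y_r$, while $Q\otimes_AM\cong Q^s$ and
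$M\otimes_AQ\cong Q^t$. Clearing denominators in bases of these two modules, we
find right independent elements $f_1,\dots,f_t\in M$, and elements
$e_1,\dots,e_s\in M$ such that $M/\sum_iAe_i$ is torsion. Pick regular elements
$a_l\in A$ with $a_ly_l\in\sum_iAe_i$, and choose $c$ so that
\[
f_j\in M_c,\qquad a_l\in A_c,\qquad a_ly_l\in\textstyle\sum_iA_ce_i
\qquad\text{for all } j,l.
\]

Put $W=\sum_iA_{n+c}\,e_i$. The subspace $A_na_l$ of $A_{n+c}$ has dimension
$h(n)$, and $A_na_ly_l\subseteq W$. So the image of each $A_{n+c}\,y_l$ in
$M/W$ has dimension at most $h(n+c)-h(n)$. The first two inclusions of
\eqref{chain} remain valid, and they give
\[
t\,h(n)\leq s\,h(n+c)+r\bigl(h(n+c)-h(n)\bigr).
\]
In other words, $(t+r)h(n)\leq(s+r)h(n+c)$ for all $n$. Lemma~\ref{key} yields
$t\leq s$, a contradiction.
\end{proof}

We turn to \cite[Theorems~2.4 and~2.5]{StZ}, which include the case of adic
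filtrations. By a {\it $\mathbb Z$-filtration} of $R$ we mean an ascending
chain of subspaces $\{\Gamma_n:n\in\mathbb Z\}$ with union $R$, intersection
$0$ and finite dimensional factors $\Gamma_n/\Gamma_{n-1}$, such that
$1\in\Gamma_0$ and $\Gamma_m\Gamma_n\subseteq\Gamma_{m+n}$. It is {\it left
Zariskian} if $\Gamma_{-1}$ lies in the Jacobson radical of $\Gamma_0$ and the
Rees ring $\bigoplus_n\Gamma_n$ is left noetherian. Right Zariskian filtrations
are defined symmetrically.

\begin{thm}\label{zar}
Under the hypotheses of Theorem~\ref{thm1.1}, no $\mathbb Z$-filtration
$\Gamma$ of $R$ has any one of the following properties:
\begin{enumerate}
\item[(1)] $\Gamma$ is left and right Zariskian;
\item[(2)] $\Gamma$ is left Zariskian and $\Gamma_n=0$ for $n\ll0$;
\item[(3)] $\Gamma$ is right Zariskian and $\Gamma_n=R$ for $n\gg0$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\Gamma$ has one of them. Define $A_n$, $M_n$, $G$, $e_i$ and
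$f_j$ as in Section~\ref{main}, now for $n\in\mathbb Z$, and put
$U_n=\bigoplus_iA_ne_i$ and $V_n=\bigoplus_jf_jA_n$.

If $\Gamma$ is left Zariskian, the left ideal $\bigoplus_n(J_2\cap\Gamma_n)$ of
the Rees ring has finitely many homogeneous generators. Hence there are
$y_1,\dots,y_r\in M$ and $b\in\mathbb N$ with
$M_n\subseteq\sum_lA_{n+b}\,y_l$ for all $n\in\mathbb Z$. As in \eqref{chain},
there is then $p\in\mathbb N$ with $V_n\subseteq U_{n+p}$ for all
$n\in\mathbb Z$. If $\Gamma$ is right Zariskian, we similarly get
$U_n\subseteq V_{n+p}$. So in each of the three cases there is $p\in\mathbb N$
such that
\[
U_{-n-p-1}\subseteq V_{-n-1}\subseteq V_n\subseteq U_{n+p}
\qquad\text{for } n\gg0;
\]
note that the first term is $0$ in case (2) and the last is $M$ in case (3).
Thus $H(n)=\dim A_n/A_{-n-1}$ satisfies $tH(n)\leq sH(n+p)$ for $n\gg0$. The
set $1+\Gamma_{-1}$ consists of units and so does not meet $I$. Therefore
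$H(0)>0$, and since $s<t$ the nondecreasing function $H$ is unbounded.

It remains to pass to an $\mathbb N$-graded algebra. As a factor of the Rees
ring, $G$ is noetherian on at least one side. Replacing $G$ by its opposite if
necessary, we may assume that it is left noetherian. Then so is $G_{\geq0}$.
Indeed, by passing to leading terms it suffices to consider a graded left ideal
$L$ of $G_{\geq0}$. Choose homogeneous $x_1,\dots,x_m\in L$ that generate $GL$.
Then $L$ agrees with $\sum_iG_{\geq0}\,x_i$ in all degrees above those of the
$x_i$, and the rest of $L$ is finite dimensional, so $L$ is finitely generated.
The same argument applies to $G_{\leq0}$.

Hence $B=G_{\geq0}\times G_{\leq0}$, with $B_n=G_n\times G_{-n}$, is a left
noetherian $\mathbb N$-graded algebra, and
$h(n)=\dim B_{\leq n}=H(n)+\dim G_0$. Since $H$ is unbounded and $2t>2s+1$,
there is $n_0$ such that
\[
(2s+1)\,h(n)\leq 2t\,H(n)\leq 2s\,h(n+p)\qquad\text{for } n\geq n_0.
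\]
As $h$ is nondecreasing, $(2s+1)\,h(n)\leq2s\,h(n+n_0+p)$ for all
$n\in\mathbb N$. This contradicts Lemma~\ref{key}.
\end{proof}


\end{document}
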